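# Exact Large-N Law for the Thermal Local Imbalance in Dilute Binary Bose Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of miscible Bose mixtures in a hard-wall box show a maximum of the local population imbalance near $0.7\,T_{\rm BEC}$. We derive the large-$N$ law of this observable from the many-body Gibbs state, for soft repulsive potentials whose range is much smaller than the interparticle distance. With $t=T/T_{\rm BEC}$, the imbalance is asymptotic to $N^{-1/6}\sqrt{t(1-t^{3/2})}$ times an explicit positive function. This proves that the maximum exists in the whole miscible range $0\le g_{12}\le g$, so interspecies repulsion is not needed to produce it. Its position is $t=0.79$ for the half-cylinder imbalance of the ideal gas. At strong coupling it tends to $(2/5)^{2/3}$ on the miscibility threshold and to $1$ far from it. With Maxwell-Boltzmann statistics the imbalance is only $O(N^{-1/3})$.

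*Introduction.* Ultracold mixtures in box traps [1] give direct access to the composition fluctuations of a two-component superfluid. Mean-field theory predicts that a symmetric mixture is miscible when the interspecies coupling $g_{12}$ is below the intraspecies one $g$ [2]. Path-integral Monte Carlo (PIMC) calculations support the same criterion at finite temperature [3]. Pascual, Spada, Pilati, Giorgini and Boronat [4] found that heating nevertheless increases the local imbalance of a finite miscible sample, up to $T\simeq0.7\,T_{\rm BEC}$. In their PIMC data, for a few hundred atoms, the maximum is absent for distinguishable particles and for $g_{12}=0$. They attributed it to bunching combined with a nonmonotonic interspecies correlation. Its dependence on particle number and couplings was not determined analytically.

For a single species in a harmonic trap, Sinatra, Castin and Li [5] found a related maximum in number fluctuations. They explained it by interference between the condensate and the thermal field, and the same mechanism operates here. Rigorous results for interacting gases at $T\sim T_{\rm BEC}$ include condensation in the dilute limit [6] and a trace-norm description of the mean-field Gibbs state [7]. The closest one is due to Deuchert, Napiórkowski and Ruba [8], who obtain a random-field approximation and Gaussian number fluctuations of size $N^{5/6}$. References [7,8] treat one species on a torus, in the grand-canonical ensemble, with a positive-definite potential whose range is comparable to the system size.

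In this Letter we prove a fluctuation theorem for two species with fixed populations, hard walls and short-range interactions. We then use it to calculate the observable of Ref. [4], including its configuration-dependent axis. The technical proofs are given in the Supplemental Material.

*Model.* We place $n=N/2$ bosons of each species $\sigma=1,2$ in the cube $\Lambda=(-\frac12,\frac12)^3$ with Dirichlet walls. In units $\hbar^2/2m=k_B=1$,

$$H=-\sum_{i=1}^N\nabla_i^2+W,\qquad W=\sum_{i<j}V_{\sigma_i\sigma_j}(x_i-x_j),\qquad V_{\sigma\sigma'}=\frac{\gamma_{\sigma\sigma'}}{n}\,v^\ell_{\sigma\sigma'} .\tag{1}$$

Here $v^\ell(x)=\ell^{-3}v(x/\ell)$. The shapes $v_{\sigma\sigma'}=v_{\sigma'\sigma}$ are arbitrary bounded, nonnegative, radial functions with unit integral and support in the unit ball. We fix

$$\gamma_{11}=\gamma_{22}=\gamma,\qquad 0\le\gamma_{12}\le\gamma,\qquad \ell=n^{-b},\quad \tfrac13<b<\tfrac49 .$$

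The scattering lengths obey $8\pi na_{\sigma\sigma'}\to\gamma_{\sigma\sigma'}$, so $\gamma_{12}/\gamma$ is the ratio $g_{12}/g$. Since $a\ll\ell\ll n^{-1/3}$, the gas is dilute. We study the canonical Gibbs state $\Gamma$ at

$$T=t\,T_{\rm BEC},\qquad T_{\rm BEC}=4\pi\,[n/\zeta(3/2)]^{2/3},\qquad 0<t<1,$$

and write $\nu=1-t^{3/2}$ and $\gamma_\pm=\gamma\pm\gamma_{12}$.

*Method.* We use the estimator of Ref. [4]. For each configuration, let $e$ be the unit vector from the center of mass of species 1 to that of species 2. Take the centered cylinder with axis $e$, whose radius and half-length are both $r_0=1/\sqrt8$. Cut it into $2J$ equal slices, with $J$ fixed. Their indicator functions are $f_{e,j}$, $j=\pm1,\dots,\pm J$, with $j>0$ on the side $x\cdot e>0$. If $N_{\sigma j}$ is the mean number of $\sigma$ particles in slice $j$, the histogram form of Eq. (3) of Ref. [4] is

$$I_n(t)=\frac{r_0}{2J}\sum_j{\rm sgn}(j)\,\frac{N_{2j}-N_{1j}}{N_{1j}+N_{2j}} .\tag{2}$$

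The results involve the positive normalized minimizer $\varphi$ of $\int|\nabla\varphi|^2+\frac12\nu\gamma_+\int\varphi^4$, which vanishes on the walls. Define

$$h=-\nabla^2+\nu\gamma_+\varphi^2-\mu,\qquad \rho_*=\nu\varphi^2+1-\nu,$$

with $\mu$ chosen so that $h\varphi=0$. Let $Q=1-|\varphi\rangle\langle\varphi|$. On the range of $Q$ we set

$$h_\pm=Q(h+2\nu\gamma_\pm\varphi^2)Q,\qquad K_\pm(f,g)=\langle Q\varphi f,\,h_\pm^{-1}Q\varphi g\rangle .\tag{3}$$

The proof compares $\Gamma$ with the ideal gas whose one-body Hamiltonian is $h$. That gas is an exact mixture of product states labeled by a Gaussian field. We bound the interacting partition function from above and below by averages over this field and show that the ratio of the bounds tends to one. This determines $\Gamma$ in trace norm.

*Results.* For a bounded real function $f$, let

$$M_\sigma(f)=(nT)^{-1/2}\Big[\sum_{i\in\sigma}f(x_i)-n\int_\Lambda f\rho_*\Big].$$

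**Theorem 1.** As $n\to\infty$, the fields $M_1+M_2$ and $M_2-M_1$ converge to independent centered Gaussian fields with covariances $4\nu K_+$ and $4\nu K_-$. The convergence holds for finite-dimensional distributions and for all moments.

**Theorem 2.** Uniformly for $t$ in compact subsets of $(0,1)$,

$$n^{1/6}I_n(t)\longrightarrow\mathcal I(t)=\frac{2\sqrt{t\,(1-t^{3/2})}}{\zeta(3/2)^{1/3}}\;\frac1J\sum_{j=1}^J\frac{\theta_j}{\rho_j},\tag{4}$$

where $\langle\cdot\rangle_e$ is the uniform average over directions and

$$\theta_j=\frac{\langle K_-(f_{e,j},\,x\cdot e)\rangle_e}{\sqrt{K_-(x_1,x_1)}},\qquad \rho_j=\Big\langle\int f_{e,j}\,\rho_*\Big\rangle_e .$$

Each ratio $\theta_j/\rho_j$ is continuous and strictly positive on $0\le t\le1$. Here and in the next derivation, $x_1,x_2,x_3$ are Cartesian coordinates.

To derive Eq. (4), put $M=M_2-M_1$ and $P_i=M(x_i)$, so that $e=P/|P|$. Section V of the Supplemental Material shows that the limit in Theorem 1 may be taken along this random direction. By cubic symmetry, the limiting $P$ is an isotropic Gaussian vector. Thus $e$ is uniform and independent of $|P|$, and

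$$\mathbb E|P|=\sqrt{32\nu K_-(x_1,x_1)/\pi}.$$

Gaussian regression gives

$$\mathbb E[M(f)\,|\,P]=|P|\,\frac{K_-(f,x\cdot e)}{K_-(x_1,x_1)} .$$

Therefore $N_{2j}-N_{1j}\sim\sqrt{32\nu nT/\pi}\;\theta_j$ and $N_{1j}+N_{2j}\sim2n\rho_j$. Slices $j$ and $-j$ contribute equally to Eq. (2), which yields Eq. (4).

For positivity, note that on functions odd in $x_i$, $h_-$ is a positive Dirichlet Schrödinger operator on a half cube. By the maximum principle, $y_i=h_-^{-1}(\varphi x_i)$ has the sign of $x_i$. Rotation invariance gives $\langle f_{e,j}(x)\,e\rangle_e=c_j(|x|)\,x$, where for $j>0$ the function $c_j$ is nonnegative and not identically zero. The numerator of $\theta_j$ is then

$$\int\varphi\,c_j\sum_ix_iy_i>0 .\tag{5}$$

Continuity follows because $\varphi$ depends continuously on $\nu\in[0,1]$ and $h$ has a spectral gap. This proves Theorem 2.

The function $\mathcal I$ is positive on $(0,1)$ and vanishes at both ends. **It therefore has a maximum strictly below $T_{\rm BEC}$ for every $0\le g_{12}\le g$.** Take any compact temperature window in $(0,1)$ that contains all maximizers $t^\star$ of $\mathcal I$ in its interior. By uniform convergence, the maximizers of $I_n$ in that window approach the set of $t^\star$. We can locate them in three regimes.

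(i) *Ideal gas.* Take $\gamma=0$ and $J=1$, so that the two half cylinders are compared. Then $\theta_1$ is independent of $t$, and

$$\mathcal I\propto\frac{\sqrt{t\nu}}{1+c\nu},$$

where $1+c$ is the mean of $\varphi^2=\prod_i(1+\cos2\pi x_i)$ over the randomly oriented cylinder. Averaging over directions gives $c=3\chi_1+3\chi_2+\chi_3$, where $\chi_q$ is the cylinder average of $\sin(2\pi\sqrt q|x|)/(2\pi\sqrt q|x|)$:

$$\chi_q=\sum_{p\ge0}\frac{(-\pi^2q/2)^p}{(2p+1)!}\sum_{i=0}^p\frac{\binom pi}{(2i+1)(p-i+1)} .$$

These equal $0.468$, $0.168$ and $0.013$, so $c\simeq1.92$. The stationarity condition is $c\nu^2-(5+3c)\nu+3=0$. It has exactly one root in $(0,1)$, namely $\nu\simeq0.294$. Hence

$$t^\star\simeq0.79 .\tag{6}$$

(ii) *Far from the threshold.* For any $J$, as $\gamma_-\to\infty$,

$$\sqrt{\gamma_-}\;\mathcal I(t)\to\frac{\sqrt{3t}}{2\,\zeta(3/2)^{1/3}}\quad(t<1),\qquad t^\star\to1 .\tag{7}$$

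This is consistent with two trends in Ref. [4]: the steady rise for $g_{12}=0$, and the growth of the signal with $g_{12}$.

(iii) *On the threshold.* For any $J$, as $\gamma_{12}=\gamma\to\infty$,

$$\mathcal I(t)\to C_J\sqrt{t(1-t^{3/2})},\quad C_J>0,\qquad t^\star\to(2/5)^{2/3}\simeq0.54 .\tag{8}$$

Equations (7) and (8) are proved in Sec. VI. The position of the maximum is thus not universal.

Bose statistics changes the order of magnitude of the effect. For the same Hamiltonian with Maxwell-Boltzmann statistics, at any fixed $t>0$,

$$I_n=O(n^{-1/3})\tag{9}$$

(Sec. V). The Bose signal is larger by a factor of order at least $n^{1/6}$.

Theorem 1 also gives the interspecies pair correlation on the scale of the box:

$$n^{-5/3}\,{\rm Cov}\Big(\sum_{i\in1}f(x_i),\sum_{i\in2}f(x_i)\Big)\to\frac{4\pi\,t\nu}{\zeta(3/2)^{2/3}}\,\big[K_+(f,f)-K_-(f,f)\big].\tag{10}$$

Since $h_+-h_-=4\nu\gamma_{12}Q\varphi^2Q$, the limit is strictly negative for $\gamma_{12}>0$ and nonconstant $f$. It vanishes at $t=0$ and $t=1$, so the anticorrelation is strongest at an intermediate temperature. This is a large-scale counterpart of the nonmonotonic $\mathcal G_{12}$ of Ref. [4]. It is not required for the imbalance maximum, which persists at $\gamma_{12}=0$, where Eq. (10) vanishes.

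*Conclusions and Discussion.* The local imbalance is governed by the product of the condensate amplitude, proportional to $\sqrt\nu$, and the amplitude of long-wavelength thermal modes, proportional to $\sqrt T$. The competition between these factors produces the maximum. Interactions set its height and position through the scattering lengths alone.

The theorems have definite limits. They require $a\ll\ell$, so the $r^{-12}$ potential of Ref. [4] is not covered. We expect Eq. (4) to hold for it too, but have not proved this. Uniqueness of the maximizer is not shown at general coupling, and the critical region is excluded. Finally, the expansion parameter is $T/n$, which is of order one in the $N=256$ simulations, where $\gamma\simeq23.5$. The observed value $0.7$ lies between those in Eqs. (6) and (8), but a quantitative test needs larger systems. Equation (4) predicts that $n^{1/6}I_n$ collapses onto one curve when $N$ grows with $Na$ and $Na_{12}$ fixed in units of the box side.

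**References**

[1] N. Navon, R. P. Smith and Z. Hadzibabic, Nat. Phys. **17**, 1334 (2021).
[2] P. Ao and S. T. Chui, Phys. Rev. A **58**, 4836 (1998).
[3] G. Spada *et al.*, SciPost Phys. **15**, 171 (2023).
[4] G. Pascual, G. Spada, S. Pilati, S. Giorgini and J. Boronat, Phys. Rev. Research **5**, L032041 (2023); arXiv:2302.13659.
[5] A. Sinatra, Y. Castin and Y. Li, arXiv:1003.0761.
[6] A. Deuchert and R. Seiringer, arXiv:1901.11363.
[7] A. Deuchert, P. T. Nam and M. Napiórkowski, arXiv:2501.19396.
[8] A. Deuchert, M. Napiórkowski and B. Ruba, arXiv:2609.12804.
[9] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).
[10] C. Borell, Invent. Math. **30**, 207 (1975).
[11] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).
[12] S. Janson, Random Struct. Algorithms **1**, 221 (1990); **13**, 467 (1998).

## Supplemental Material

Put $\beta=1/T$ and $\kappa=\beta n$. Then

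$$n\asymp\kappa^3,\qquad\beta\asymp\kappa^{-2},\qquad\kappa\ell\to0,\qquad\beta^2\ell^{-3}\to0 .$$

The last two limits are the conditions $b>1/3$ and $b<4/9$. Constants are uniform for $t$ in compact subsets of $(0,1)$, and $\varepsilon$ denotes deterministic sequences tending to zero. Functions are extended by zero outside $\Lambda$, and $\psi_z=\psi(\cdot+z)$. The function $\varphi$ is Lipschitz, as follows from odd reflection across the faces.

We use three standard facts.

- *Hypercontractivity* [11]: for polynomials of bounded degree in Gaussian variables, all $L^p$ norms with $1\le p<\infty$ are comparable.
- *Hardy-Littlewood-Sobolev (HLS)*: $\iint|g(x)g(y)|\,|x-y|^{-m}$ is $\lesssim\|g\|_{6/5}^2$ for $m=1$ and $\lesssim\|g\|_{3/2}^2$ for $m=2$.
- *Borell's inequality* [10]: let $\xi$ be a centered complex Gaussian field with covariance $\mathcal C$, and let $\mathcal G$ be a compact set of probability at least $1/2$. Then $\min_{\eta\in\mathcal G}\|\mathcal C^{-1/2}(\xi-\eta)\|$ exceeds $x$ with probability at most $e^{-x^2}$.

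### I. Reference gas

Up to a constant, $H=H_0+\mathcal W$, where

$$H_0=\sum_ih_i,\qquad\mathcal W=W-\sum_iU(x_i),\qquad U=\nu\gamma_+\varphi^2 .$$

Let $\Gamma_0$ be the Gibbs state of $H_0$. For each species take independently a complex Gaussian field $\xi_\sigma$ with covariance $\mathcal C=\beta Q(e^{\beta h}-1)^{-1}Q$, and a variable $s_\sigma$ such that $ns_\sigma$ has density $e^{-r}r^n/n!$. Set

$$\alpha_\sigma^2=s_\sigma-\|\xi_\sigma\|^2/\kappa,\qquad\psi_\sigma=\alpha_\sigma\varphi+\xi_\sigma/\sqrt\kappa,\qquad u_\sigma=\psi_\sigma/\sqrt{s_\sigma}.$$

Let $\Omega$ be the event that both $\alpha_\sigma^2$ are nonnegative, and take $\alpha_\sigma\ge0$ there. Write $\mathsf E$ for expectation conditioned on $\Omega$. With $|u\rangle=u_1^{\otimes n}\otimes u_2^{\otimes n}$,

$$\Gamma_0=\mathsf E\,|u\rangle\langle u| .\tag{S1}$$

To see this, use the Glauber-Sudarshan representation of each excited mode as a Gaussian mixture of coherent states. For the zero mode use $1=\int|z\rangle\langle z|\,d^2z/\pi$. Projecting a coherent state of squared amplitude $r$ onto $n$ particles gives a product state with weight $e^{-r}r^n/n!$. Absorbing the phase of $z$ into $\xi$ and changing variable from $|z|^2$ to $r$ gives Eq. (S1). Given $u$, the particle positions are independent with densities $|u_\sigma|^2$. We let $\mathsf E$ include the average over them.

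Let $p_\tau$ be the free heat kernel and $\mathcal C_\infty=\beta\sum_{j\ge1}p_{j\beta}$, so that $\mathcal C_\infty(0)=\kappa t^{3/2}$. Define

$$k(x)=\min(\kappa,|x|^{-1}),\qquad\omega(x)=\min\big(\kappa,{\rm dist}(x,\partial\Lambda)^{-1}\big).$$

For $x\in\Lambda$ and $|z|\le\ell$,

$$|\mathcal C(x,y)|\lesssim k(x-y),\qquad|\mathcal C(x,x+z)-\mathcal C_\infty(z)|\lesssim\omega(x).\tag{S2}$$

Indeed, $\mathcal C=\beta\sum_j(e^{-j\beta h}-|\varphi\rangle\langle\varphi|)$. The terms with $j\beta>1$ contribute $O(1)$ to both $\mathcal C$ and $\mathcal C_\infty$, as do the remaining projections. For $\tau\le1$, the Feynman-Kac formula gives $e^{-\tau h}(x,y)\lesssim p_\tau(x-y)$ and

$$|e^{-\tau h}(x,y)-p_\tau(x-y)|\lesssim\tau^{-1/2}+\tau^{-3/2}e^{-{\rm dist}(x,\partial\Lambda)^2/4\tau}.$$

The first term comes from the bounded potential and the second from paths that reach the wall. Summing over $\tau=j\beta$ proves Eq. (S2).

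Shifts of size $O(\ell)$ change $k$ and $\omega$ by bounded factors. On $\Lambda$, $\|\omega\|_1\lesssim\ln\kappa$ and $\|\omega\|_q\lesssim\kappa^{1-1/q}$ for $q>1$. Hence $\|\xi_\sigma\|^2$ has mean $\kappa t^{3/2}+O(\ln\kappa)$ and variance $O(1)$. In particular, $\mathbb P(\Omega)\to1$.

### II. Interaction energy of a product state

Colons denote Wick ordering with respect to $\mathcal C$. Define

$$Y_n(\xi)=2\nu\sum_{\sigma\sigma'}\gamma_{\sigma\sigma'}\iint v^\ell_{\sigma\sigma'}(x-y)\,\varphi(x)\varphi(y)\,{:}\,{\rm Re}\,\xi_\sigma(x)\,{\rm Re}\,\xi_{\sigma'}(y)\,{:}\;dx\,dy .$$

**Lemma 1.** There are constants $c_n=O(\kappa)$ such that $S=\beta\langle u|\mathcal W|u\rangle-c_n$ satisfies $S-Y_n\to0$ in probability. There is also a random variable $R\ge0$, with $\mathbb P(R>x)\le Ce^{-cx^2}$ for $x\le\kappa$, such that for every fixed $A$ the following holds on $\Omega\cap\{R^2\le A\kappa\}$:

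$$S\ge-C_A(1+R)-\varepsilon R^2,\qquad\langle u|W|u\rangle\le C_An,\qquad\|u_\sigma\|_{16}\le C_A(1+R).\tag{S3}$$

*Proof.* We split the field into a typical part and a regular shift, in the spirit of Ref. [9].

*Step 1: typical fields.* Let $\mathcal O_m(x)$ be a Wick monomial of degree $m$ in the fields and their conjugates, evaluated at $x$ or $x+z$ with $|z|\le\ell$. Its covariance is bounded by $Ck(x-y)^m$. For bounded deterministic $g$, this gives the following root-mean-square (rms) bounds, up to constants:

| $m$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\int g\,\mathcal O_m$ | $1$ | $1$ | $\sqrt{\ln\kappa}$ | $\sqrt\kappa$ |
| $\lVert\mathcal O_m\rVert_{W^{-1,6}}$ | $1$ | $\sqrt{\ln\kappa}$ | $\sqrt\kappa$ | not needed |

The first row is $(\int_{|y|<C}k^m)^{1/2}$. For the second, $(1-\nabla^2)^{-1/2}\mathcal O_m(x)$ has variance $\lesssim e^{-c|x|}\int_{|y|<C}|y|^{-1}k(y)^m\,dy$, and hypercontractivity bounds its sixth moment. Likewise, $\|\xi_\sigma\|_{16}$ has rms $O(\sqrt\kappa)$, $\|\xi_\sigma\|^2-\kappa t^{3/2}$ has rms $O(\ln\kappa)$, and $Y_n$ has rms $O(1)$.

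Only finitely many such quantities, including those of Step 3, are used. When one depends on $z$, we average its absolute value against $v^\ell(z)\,dz$. Let $\mathcal G_L$ be the set of fields for which each is at most $L$ times its stated bound. By Chebyshev's inequality, $\mathbb P(\mathcal G_L)\ge1-C/L^2$.

*Step 2: the shift.* Suppose that $\xi=\eta+d$ with $\eta\in\mathcal G_L$, and that

$$R=\|\mathcal C^{-1/2}d\|+\kappa\sum_\sigma|s_\sigma-1|\le\sqrt{A\kappa}.$$

Constants in Steps 2–4 may depend on $A$ and $L$, and species indices are omitted where possible. From $\mathcal C^{-1}\ge h$ and $\mathcal C(x,x)\lesssim\kappa$ we get $\|d\|_{H^1}\lesssim R$ and $\|d\|_\infty\lesssim\sqrt\kappa R$. Also $|\langle\eta,d\rangle|\lesssim R$, so

$$\kappa|\alpha-\sqrt\nu|\lesssim\kappa|\alpha^2-\nu|\lesssim\ln\kappa+R+R^2 .$$

We can therefore write

$$\psi=\Phi+\frac{\eta}{\sqrt\kappa},\qquad\Phi=\sqrt\nu\,\varphi+\frac D{\sqrt\kappa},\qquad\|D\|_{H^1}\lesssim R+\varepsilon,\qquad\|\Phi\|_{H^1}\lesssim1 .$$

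It follows that $\|\psi\|_4\lesssim1$ and $\|\psi\|_{16}\lesssim1+R$. These imply the last two bounds in Eq. (S3).

With $y=x+z$,

$$\beta\langle u|\mathcal W|u\rangle=\kappa\sum_{\sigma\sigma'}\gamma_{\sigma\sigma'}\iint v^\ell_{\sigma\sigma'}(z)\,|\psi_\sigma(x)|^2\Big[\tfrac12|\psi_{\sigma'}(y)|^2-\nu\varphi^2(y)\Big]dx\,dz+O(R+\varepsilon).\tag{S4}$$

Here we replaced the normalizations $s_\sigma$ by $1$, the factor $n(n-1)$ by $n^2$, and $\varphi^2(x)$ by $\varphi^2(y)$. The errors are $O(R)$, $O(\beta)$ and $O(\kappa\ell)$, respectively.

*Step 3: contractions.* We Wick order in $\eta$, treating $\Phi$ as fixed. Up to a deterministic term, $\kappa|\psi_\sigma(x)|^2|\psi_{\sigma'}(y)|^2$ equals its ordered form plus

$$\mathcal C(y,y)|\psi_\sigma(x)|^2+\mathcal C(x,x)|\psi_{\sigma'}(y)|^2+2\delta_{\sigma\sigma'}\mathcal C(x,y)\,{\rm Re}\,\bar\psi_\sigma(x)\psi_\sigma(y).\tag{S5}$$

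These direct and exchange terms are of order $\kappa$, but number conservation makes them almost constant. With $\mathcal C$ replaced by $\mathcal C_\infty$, their integral over $x$ is

$$\mathcal C_\infty(0)(s_\sigma+s_{\sigma'})+\delta_{\sigma\sigma'}\mathcal C_\infty(z)\big(2s_\sigma-\|\psi-\psi_z\|^2\big).$$

The terms in $s$ are constant up to $O(R)$. Further, $\kappa\|\psi-\psi_z\|^2=\|\eta-\eta_z\|^2+O(\kappa\ell)$. The covariance of $\xi-\xi_z$ has operator norm $O(\ell^2)$ and trace $O(\kappa)$. Its squared norm therefore fluctuates with rms $O(\ell\sqrt\kappa)$, which tends to zero.

By Eq. (S2), the replacement errors have the form $\int g(x)\bar\psi(x)\psi(x')\,dx$, with $x'\in\{x,x+z\}$ and deterministic $|g|\lesssim\omega$. Insert $\psi=\sqrt\nu\varphi+(D+\eta)/\sqrt\kappa$ and use Hölder's inequality and HLS:

- The $\varphi\varphi$ term is deterministic.
- The $\varphi D$ and $DD$ terms are $\lesssim\kappa^{-1/2}\|\omega\|_{3/2}\|D\|_6\lesssim\kappa^{-1/6}(R+\varepsilon)$.
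- The $\varphi\eta$ terms have rms $\lesssim\kappa^{-1/2}\|\omega\|_{6/5}\lesssim\kappa^{-1/3}$.
- The centered $\eta\eta$ term has rms $\lesssim\kappa^{-1}\|\omega\|_{3/2}\lesssim\kappa^{-2/3}$.
- The $D\eta$ terms are at most $\kappa^{-1}\|D\|_{H^1}\|g\eta\|_{H^{-1}}$, possibly with $\eta$ shifted. The last norm has rms $\lesssim\|\omega\|_{3/2}$.

Thus Eq. (S5) contributes a deterministic constant plus $O(R+\varepsilon)$.

*Step 4: the ordered part.* After completing the square, the rest of Eq. (S4) is a deterministic constant plus

$$\frac12\sum_{\sigma\sigma'}\gamma_{\sigma\sigma'}\iint v^\ell_{\sigma\sigma'}(z)\,{:}F_\sigma(x)F_{\sigma'}(y){:}\,dx\,dz,\qquad F=B+2\,{\rm Re}\,\bar\Phi\eta+\frac{|\eta|^2}{\sqrt\kappa},$$

where $B={\rm Re}\,[\bar D(\Phi+\sqrt\nu\varphi)]$. On bounded sets, a product of two $H^1$ functions lies in $W^{1,3/2}$. A product of up to three lies in $W^{1,6/5}$, which pairs with $W^{-1,6}$. Step 1 then bounds the terms according to their degree in $\eta$:

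- Degree 1 gives $O(R+\varepsilon)$.
- Degree 2 gives $Y_n(\eta)+O\big((R+\varepsilon)\sqrt{\ln\kappa/\kappa}\big)$.
- Degree 3 consists of terms $\kappa^{-1/2}\int\varphi\,\mathcal O_3$ and $\kappa^{-1}\int D\,\mathcal O_3$, and is $O(\varepsilon(1+R))$.
- Degree 4 consists of terms $\kappa^{-1}\int\mathcal O_4=O(\kappa^{-1/2})$.

The term of degree zero is

$$\mathcal B=\tfrac12\sum_{\sigma\sigma'}\gamma_{\sigma\sigma'}\int v^\ell_{\sigma\sigma'}(z)\,\langle B_\sigma,(B_{\sigma'})_z\rangle\,dz .$$

Without the shift $z$ it would be nonnegative, because $0\le\gamma_{12}\le\gamma$. Interpolation between $L^{3/2}$ and $L^3$ gives $\|B-B_z\|_2\lesssim\sqrt\ell\,\|B\|_{W^{1,3/2}}\lesssim\sqrt\ell\,(R+\varepsilon)$.

Let $c_n$ be the sum of all the deterministic constants above. It does not depend on $A$ or $L$. We have shown that

$$|S-Y_n(\eta)-\mathcal B|\lesssim R+\varepsilon,\qquad-\varepsilon(1+R^2)\le\mathcal B\lesssim(R+\varepsilon)^2 .\tag{S6}$$

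*Step 5: conclusion.* First take $d=0$. Then $R\to0$ in probability, since $\kappa/\sqrt n\to0$. Letting $n\to\infty$ and then $L\to\infty$ in Eq. (S6) gives $S-Y_n\to0$ in probability. It also gives $c_n=O(\kappa)$, because $\beta\langle u|\mathcal W|u\rangle=O(\kappa)$ on these events.

Next fix $L$ and a compact subset of $\mathcal G_L$ of probability at least $1/2$. Choose $\eta$ in it to minimize $\|\mathcal C^{-1/2}(\xi-\eta)\|$. Borell's inequality and the Chernoff bound for $s_\sigma$ give the tail of $R$. Equation (S6) gives the first bound in Eq. (S3). ∎

### III. Average over particle positions

The next estimate adapts Janson's differentiation argument [12].

**Lemma 2.** Fix $u$ and let $\Theta=n\max_{\sigma\sigma'}\|V_{\sigma\sigma'}*|u_{\sigma'}|^2\|_\infty$. If $0\le4\lambda\Theta\le1$, the average $E_u$ over positions satisfies

$$\ln E_ue^{-\lambda W}\le-\lambda E_uW+\tfrac12\lambda^2\big(\|V\|_\infty+8\Theta\big)E_uW .$$

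*Proof.* For a pair $i,j$, write $W=W'+W''$, where $W'$ contains the terms involving neither particle. Let $E'$ be the average tilted by $e^{-\lambda W'}$. Since $W''\ge0$,

$$\frac{E_u[V_{ij}e^{-\lambda W}]}{E_ue^{-\lambda W}}\ge E'[V_{ij}e^{-\lambda W''}]\ge E'[V_{ij}(1-\lambda W'')].$$

Under $E'$, particles $i$ and $j$ keep their original laws and are independent of the others. Any other particle, conditioned on the rest, has density at most $|u_\sigma|^2/(1-2\lambda\Theta)\le2|u_\sigma|^2$. Hence $E'[W''\,|\,x_i,x_j]\le\|V\|_\infty+8\Theta$. Summing over pairs gives

$$-\partial_\lambda\ln E_ue^{-\lambda W}\ge\big[1-\lambda(\|V\|_\infty+8\Theta)\big]E_uW,$$

and integration in $\lambda$ finishes the proof. ∎

On $\{R^2\le A\kappa\}$, Hölder's inequality and Eq. (S3) give $\Theta\lesssim\ell^{-3/8}(1+R^2)\lesssim\sqrt\kappa\,(1+R^2)$, so $\beta\Theta\to0$. Fix $p\in\{1,2\}$. Separate $W$ from $\sum_iU(x_i)$ by the Cauchy-Schwarz inequality. Apply Lemma 2 with $\lambda=2p\beta$ to the first factor and Hoeffding's lemma to the second. Together with Jensen's inequality, this gives

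$$e^{-pS}\le E_ue^{-p(\beta\mathcal W-c_n)}\le e^{-pS+\Delta},\qquad\Delta\lesssim\beta^2\ell^{-3}+\beta^2n(1+\Theta)\le\varepsilon(1+R^2).\tag{S7}$$

### IV. The Gibbs state and proof of Theorem 1

Realize $\xi_\sigma$ as $\mathcal C^{1/2}$ applied to a fixed white noise. The $j$th eigenvalue of $h$ grows as $j^{2/3}$, and $\mathcal C\le Qh^{-1}Q$. Thus $\mathcal C^{1/2}\to Qh^{-1/2}Q$ in Schatten 4-norm. Convolution with $v^\ell$ tends strongly to the identity, so the kernel of $Y_n$ converges in Hilbert-Schmidt norm. Hence $Y_n\to Y$ in $L^2$, where

$$Y=2\nu\sum_\pm\gamma_\pm\int\varphi^2\,{:}X_\pm^2{:}\,.$$

The limiting fields $X_\pm={\rm Re}\,(\xi_2\pm\xi_1)/\sqrt2$ are independent, with covariance $\frac12Qh^{-1}Q$. All these limits also hold along sequences $t_n\to t\in(0,1)$, which gives the uniformity in Theorem 2.

By Lemma 1, both bounds in Eq. (S7) converge in probability to $e^{-pY}$. Restricted to $\{R^2\le A\kappa\}$, they are uniformly integrable, by Eq. (S3) and the Gaussian tail of $R$. On the complement we use $\beta\mathcal W-c_n\ge-C\kappa$, with $C$ independent of $A$. That event contributes $O(e^{pC\kappa-cA\kappa})$, which tends to zero for large $A$. Therefore

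$$\mathsf Ee^{-p(\beta\mathcal W-c_n)}\to\mathbb Ee^{-pY}\quad(p=1,2),\qquad1_\Omega e^{-S}\to e^{-Y}\ \text{ in }L^2 .\tag{S8}$$

Let $Z$ and $Z_0$ be the partition functions of $H_0+\mathcal W$ and $H_0$, and let $\Pi$ and $\Pi_0$ be their position distributions. By the Feynman-Kac formula, $Z/Z_0$ is the average of $\exp(-\int_0^\beta\mathcal W\,d\tau)$ over the reference paths. Every time slice of these paths has law $\Pi_0$. Jensen's inequality in $\tau$ then gives

$$\frac Z{Z_0}\le\mathsf Ee^{-\beta\mathcal W},\qquad\Big\|\frac{d\Pi}{d\Pi_0}\Big\|_{L^2(\Pi_0)}^2\le\Big(\frac{Z_0}Z\Big)^2\mathsf Ee^{-2\beta\mathcal W}.\tag{S9}$$

Define $w=e^{-S}/\mathsf Ee^{-S}$ and $\Gamma'=\mathsf E[w\,|u\rangle\langle u|]$. Joint convexity of the relative entropy gives ${\rm Ent}(\Gamma'|\Gamma_0)\le\mathsf E[w\ln w]$. Consequently

$$0\le{\rm Ent}(\Gamma'|\Gamma)={\rm Ent}(\Gamma'|\Gamma_0)+\beta\,{\rm Tr}\,\mathcal W\Gamma'+\ln\frac Z{Z_0}\le\ln\frac{e^{c_n}Z/Z_0}{\mathsf Ee^{-S}}\le o(1),$$

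where the last step uses Eqs. (S8) and (S9). Pinsker's inequality yields $\|\Gamma-\Gamma'\|_1\to0$. The same chain shows that $e^{c_n}Z/Z_0\to\mathbb Ee^{-Y}>0$, so $d\Pi/d\Pi_0$ is bounded in $L^2$. By truncation, any functions $G_n$ of the configuration that are bounded in $L^4(\Pi_0)$ satisfy

$${\rm Tr}\,\Gamma G_n=\mathsf E[wG_n]+o(1).\tag{S10}$$

Finally,

$$\sqrt\kappa\int f(|\psi|^2-\rho_*)=2\alpha\langle\varphi f,{\rm Re}\,\xi\rangle+\sqrt\kappa(\alpha^2-\nu)\int f\varphi^2+\kappa^{-1/2}\int f\,(|\xi|^2-\kappa t^{3/2}).$$

The last two terms are $O(\ln\kappa/\sqrt\kappa)$ in every $L^p$. Sampling the positions and dividing by $s$ add $O(\sqrt{\kappa/n})$. Under $\mathsf E$, for every finite $p$, we obtain

$$\big\|M_\sigma(f)-2\sqrt\nu\,\langle\varphi f,{\rm Re}\,\xi_\sigma\rangle\big\|_{L^p}\lesssim\kappa^{-1/3}\|f\|_\infty .\tag{S11}$$

The weight $w$ tends in $L^2$ to $e^{-Y}/\mathbb Ee^{-Y}$. This Gaussian tilt keeps $X_\pm$ independent and changes their covariances to $\frac12h_\pm^{-1}$. By Eqs. (S10) and (S11), $(M_2\pm M_1)(f)$ converges with all moments to $\sqrt{8\nu}\,\langle\varphi f,X_\pm\rangle$, whose covariance is $4\nu K_\pm$. ∎

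### V. Random axis and Maxwell-Boltzmann statistics

Cover the sphere by $O(\kappa^2)$ caps of radius $1/\kappa$, with centers $e_k$. For $e$ in cap $k$ we have $|f_{e,j}-f_{e_k,j}|\le g_k$, where $g_k$ is the indicator of a set of volume $O(1/\kappa)$. Therefore

$$|M_\sigma(f_{e,j})-M_\sigma(f_{e_k,j})|\le M_\sigma(g_k)+O(\kappa^{-1/2}).$$

By Eq. (S11), $\|M_\sigma(g_k)\|_{L^p}\lesssim\kappa^{-1/3}$. Taking a maximum over the caps costs a factor $\kappa^{2/p}$, so these errors and those of Eq. (S11) vanish uniformly when $p>6$.

The Gaussian processes $e\mapsto\langle\varphi f_{e,j},{\rm Re}\,\xi_\sigma\rangle$ have increment variance $O(|e-e'|)$, uniformly in $n$. By Kolmogorov's criterion, they have uniformly bounded moments in a Hölder norm, and so they converge uniformly on the sphere. It follows that $M_\sigma(f_{e,j})$ converges uniformly in $e$, in every $L^p$. The limiting $P$ is nonzero almost surely. We may therefore evaluate at $e=P/|P|$ and apply Eq. (S10), as required for Theorem 2.

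For Maxwell-Boltzmann statistics, use the free Dirichlet gas as reference. Its positions are independent, with a bounded density that tends to $1$. Jensen's inequality gives $Z/Z_0\ge e^{-C\kappa}$. Since $W\ge0$, the Feynman-Kac formula then gives $\Pi\le e^{C\kappa}\Pi_0$.

Apply Hoeffding's inequality to the functions $f_{e_k,j}$ and $g_k$. Under $\Pi_0$, the probability that some slice count, in some direction, deviates from its reference mean by more than $C'\kappa^2$ is $O(\kappa^2e^{-cC'^2\kappa})$. For large $C'$ this remains exponentially small under $\Pi$. The two species have equal reference means, of order $n$. Thus $I_n=O(\kappa^2/n)$, which is Eq. (9).

### VI. Strong-coupling limits

As $\nu\gamma_+\to\infty$, comparison with almost constant trial functions gives $\|\varphi^2-1\|_2^2=\int\varphi^4-1\to0$. In particular, $\rho_j$ tends to the volume of a slice. We also use the identity $\langle\varphi q,h\varphi q\rangle=\int\varphi^2|\nabla q|^2$, which gives

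$$K_-(f,f)=\sup_{\int\varphi^2q=0}\int\big(2\varphi^2fq-\varphi^2|\nabla q|^2-2\nu\gamma_-\varphi^4q^2\big).\tag{S12}$$

*Proof of Eq. (7).* Let $\bar f=\int_\Lambda f$. Dropping the gradient term gives $2\nu\gamma_-K_-(f,f)\le\|f-\bar f\|_2^2$. Smooth trial functions $q$ of size $1/(2\nu\gamma_-)$ give the matching lower bound as $\nu\gamma_-\to\infty$. By polarization,

$$2\nu\gamma_-K_-(f,g)\to\langle f-\bar f,\,g-\bar g\rangle .$$

Now $\int x_1^2=1/12$, and the mean of $x\cdot e$ over slice $j$ is $(j-\frac12)r_0/J$. Substitution into Eq. (4) gives Eq. (7), uniformly on each interval $[0,t_1]$ with $t_1<1$. The limit is strictly increasing, so every maximizer tends to $1$.

*Proof of Eq. (8).* Let $\gamma_-=0$, and let $q_*$ maximize Eq. (S12) for $f=x_1$. It is odd in $x_1$. By Steiner symmetrization and uniqueness, $\varphi$ is nonincreasing in $|x_1|$. Put $q_0=x_1/8-x_1^3/6$. For odd $q$, writing $q=\int_0^{x_1}\partial_1q$ gives

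$$\int\varphi^2q^2\le C\int\varphi^2|\nabla q|^2,\qquad\int\varphi^2x_1q\le\int\varphi^2\,q_0'\,|\partial_1q| ,\tag{S13}$$

with $C$ independent of $\varphi$. The second inequality implies $K_-(x_1,x_1)\le\int\varphi^2q_0'^2$, which tends to $1/120$ as $\nu\gamma\to\infty$. The trial function $q_0$ attains the same limit. Hence $\int\varphi^2|\nabla(q_*-q_0)|^2\to0$, and the first inequality gives

$$K_-(f,x_1)=\int\varphi^2fq_*\to\int fq_0 .$$

Thus $\theta_j$ tends to a constant independent of $t$. It is positive by the argument of Eq. (5), since $q_0$ has the sign of $x_1$.

This convergence is uniform away from $t=1$. Near $t=1$, Eq. (S13) gives $\theta_j\le C$, while $\rho_j$ is at least $1-\nu$ times the slice volume. So $\mathcal I\lesssim\sqrt\nu$ there, uniformly in $\gamma$. Therefore $\mathcal I\to C_J\sqrt{t\nu}$ uniformly on $[0,1]$. The limit has its only maximum at $t^{3/2}=2/5$. ∎
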